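\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cconv}{\overline{\operatorname{conv}}\,}
\newcommand{\lma}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\large\bf Krasnosel'skii type formula for condensing semiflows\\
and arbitrary translation times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the equation $\dot u\in-Au+F(u)$ in an arbitrary Banach space, where $A$ is a possibly nonlinear quasi-$m$-accretive operator whose domain has convex closure and $F$ is locally Lipschitz. We prove that the fixed point index of the translation operator $\Phi_T$ equals the degree of $-A+F$ as soon as the translation operators and the maps defining the degree are condensing. The equality holds for every $T>0$ such that $\Phi_T$ has no fixed points on the boundary. For Lipschitz $F$ it extends to $1$-set contractions. For linear $A$ and $F$ of class $C^1$, the only compactness required of the semiflow is that the single map $\Phi_T$ be a strict set contraction.
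\end{abstract}

\section{Introduction}

The subject of this paper is the autonomous problem
$$
\dot u(t)\in-Au(t)+F(u(t)),\qquad t>0, \leqno{(P_{A,F})}
$$
where $-A$ generates a linear or nonlinear semigroup in a real Banach space $E$ and $F$ is locally Lipschitz. Let $\Phi_t$ be the operator of translation along its trajectories. By a Krasnosel'skii type formula we mean the equality
\begin{equation}\label{K}
\ind(\Phi_T,V)=\Deg(-A+F,V)
\end{equation}
between a fixed point index and the degree of the right-hand side on an open bounded set $V$. It allows one to detect periodic solutions by studying the stationary equation.

In finite dimensions and for small $T$, the formula is due to Krasnosel'skii \cite{Kras}. \'Cwiszewski \cite{C06} proved it for generators of compact $C_0$ semigroups. The closest result to ours is that of \'Cwiszewski and Kokocki \cite[Th.~5.1]{CK}. They obtained (\ref{K}) for small $T$ when $E$ is separable, $A$ is linear, $F$ has sublinear growth and
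\begin{equation}\label{old}
\|S_A(t)\|\le e^{-\omega t},\qquad \beta(F(\Omega))\le k\beta(\Omega)\quad\text{for bounded }\Omega,
\end{equation}
with $k<\omega$. Here $S_A$ is the semigroup generated by $-A$ and $\beta$ is the Hausdorff measure of noncompactness. They also treated a condensing variant with $k=\omega$. Further versions, again for small times, concern cones \cite{C11a}, the strongly damped beam equation \cite{C11b} and fractional power spaces \cite{Kok}. See \cite{C07} for nonlinear generators of compact semigroups and \cite{Csurv} for a survey. For ordinary differential equations, Capietto, Mawhin and Zanolin \cite{CMZ} showed that $T$ need not be small; see also \cite{BM}.

The proof in \cite{CK} deforms $(P_{A,F})$ into a simpler equation, and (\ref{old}) keeps the translation operators condensing during the deformation. We ask whether (\ref{K}) holds without any such structural condition, that is, whenever its two sides are defined. We prove the following.
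\begin{itemize}
\item If the translation operators and the maps defining the degree are condensing, then (\ref{K}) holds for every $T$ such that $\Phi_T$ has no fixed points on $\partial V$ (Theorem \ref{thB}). The space $E$ is arbitrary, and $A$ may be nonlinear and set-valued.
\item For Lipschitz $F$ it is enough that these maps do not increase $\beta$ and that $\|x-\Phi_T(x)\|$ is bounded away from zero on $\partial V$ (Theorem \ref{thA}). If $A$ is linear or $E$ is uniformly smooth, the condition on the semiflow already provides a degree (Proposition \ref{auto}).
\item If $-A$ generates any $C_0$ semigroup, $F$ is of class $C^1$ and $\Phi_T$ is a strict set contraction, then nothing has to be assumed about $\Phi_t$ for $t\neq T$ (Theorem \ref{thC}).
\end{itemize}
We do not settle whether the last statement holds for nonsmooth $F$, and we do not treat the tangency constraints of \cite{C11a} or the unbounded perturbations of \cite{Kok}.

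Our main device is to follow the semiflow for a short time $\tau$, to contract slightly, and then to apply the resolvent with a parameter that is a small fraction of $\tau$. The contraction makes up for the Lipschitz constant of the resolvent, and a discrete maximum principle keeps fixed points away from $\partial V$. Large times are reached by the mod $p$ theorem.

Section 2 recalls the fixed point index. Section 3 introduces the equations, the degree and the estimates for solutions. Section 4 contains the main degree formula and Section 5 its version for a single translation operator. In Section 6 we give a continuation principle and an example.

\section{Topological degree}

Let $X\subset E$ be closed and convex and fix $x_0\in X$. Open sets and boundaries are taken relative to $X$. For bounded $\Omega\subset X$, let $\beta(\Omega)$ be the infimum of those $r>0$ for which $\Omega$ is covered by finitely many balls of radius $r$ with centres in $X$. This measure is unchanged by passing to the closed convex hull, and
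$$
\beta((1-\rho)\Omega+\rho\Omega')\le(1-\rho)\beta(\Omega)+\rho\beta(\Omega')\quad\text{for }\rho\in[0,1].
$$
A continuous map $f$ into $X$, bounded on bounded sets, is a \emph{$k$-set contraction} if $\beta(f(\Omega))\le k\beta(\Omega)$ for all bounded $\Omega$ in its domain. It is a \emph{strict set contraction} if this holds with some $k<1$. It is \emph{condensing} if $\beta(f(\Omega))<\beta(\Omega)$ whenever $\beta(\Omega)>0$.

Let $V\subset X$ be open and bounded and let $f:\ov V\to X$ be a strict set contraction without fixed points on $\partial V$. A compact convex set $C\subset X$ is \emph{fundamental} for $f$ if $f(\ov V\cap C)\subset C$ and $x\in\cconv(\{f(x)\}\cup C)$ implies $x\in C$. One such set is $\bigcap_nC_n$, where
\begin{equation}\label{fund}
C_0:=\cconv(\{x_0\}\cup f(\ov V)),\qquad C_{n+1}:=\cconv(\{x_0\}\cup f(\ov V\cap C_n)).
\end{equation}
The index $\ind(f,V)$ is the index, in any fundamental set $C$, of the restriction of $f$ to $V\cap C$ (see \cite{Nus,Akh}). In particular, it is the same for all equivalent norms in which $f$ is a strict set contraction. For $X=E$ it equals $\deg(I-f,V)$.

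We call $f:\ov V\to X$ \emph{admissible} if it is a $1$-set contraction and $\inf_{\partial V}\|x-f(x)\|>0$. As usual, one then puts $\ind(f,V):=\ind((1-\eta)f+\eta x_0,V)$ for small $\eta>0$. If $f$ is condensing, then its fixed point set is compact, and $\|x-f(x)\|$ is bounded away from zero on each closed subset of $\ov V$ that contains no fixed points. The index has the following standard properties.

\medskip\noindent{\bf (D1)} If $f$ is condensing and $\ind(f,V)\ne0$, then $f$ has a fixed point in $V$.

\noindent{\bf (D2)} If $W\subset V$ is open and $\inf_{\ov V\setminus W}\|x-f(x)\|>0$, then $\ind(f,V)=\ind(f,W)$.

\noindent{\bf (D3)} The index is constant along a homotopy $H$ that has no fixed points on $\partial V$ and is condensing, i.e.\ $\beta(H(\Omega\times[0,1]))<\beta(\Omega)$ whenever $\beta(\Omega)>0$.

\noindent{\bf (D4)} Let $f$ be admissible and put $h_\rho:=(1-\rho)f+\rho g$. Then $\ind(f,V)=\ind(g,V)$ if $g$ is a strict set contraction and no $h_\rho$ with $\rho\in(0,1]$ has fixed points on $\partial V$. The same is true if $g$ is a $1$-set contraction and $\|x-h_\rho(x)\|$ is bounded away from zero on $\partial V\times[0,1]$.

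\medskip
Property (D4) follows from (D3) and the definition of the index. We also need the mod $p$ theorem of Zabreiko--Krasnosel'skii \cite{ZK} and Steinlein \cite{St}; see also \cite[Sect.~5]{MN}.

\medskip\noindent{\bf (D5)} Let $f:\ov V\to X$ be a strict set contraction, $p$ a prime and $W\subset V$ an open set with $f^j(\ov W)\subset V$ for $0\le j<p$. If the set $\Sigma:=\{x\in\ov W\mid f^p(x)=x\}$ lies in $W$ and $f(\Sigma)\subset\Sigma$, then $\ind(f^p,W)\equiv\ind(f,W)\pmod p$.

\medskip
The classical statement concerns compact maps. It gives (D5) because the set $\bigcap_nC_n$ from (\ref{fund}) is fundamental for both $f$ and $f^p$ on $\ov W$, as one sees from the inclusions $f^p(\ov W\cap C_n)\subset C_{n+1}$.

\section{Differential equations governed by perturbations of accretive operators}

In this section and the next one we assume the following.

\medskip\noindent{\bf (A)} $A$ is a possibly set-valued operator in $E$, $A+aI$ is $m$-accretive for some $a\ge0$, and $X:=\ov{D(A)}$ is convex.

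\noindent{\bf (F)} $F:X\to E$ is locally Lipschitz.

\medskip
If $-A$ generates a $C_0$ semigroup, then (A) holds with $X=E$ in the equivalent norm $|x|:=\sup_{t\ge0}e^{-at}\|S_A(t)x\|$, with $a$ large enough.

Solutions are integral solutions in the sense of B\'enilan. For linear $A$ they are the mild solutions. We use the following facts (see \cite[Ch.~4]{Bar}). For $\mu\ge0$, $g\in L^1([0,T],E)$ and an initial value in $X$, the equation $\dot u\in-Au-\mu u+g$ has a unique solution $u\in C([0,T],X)$. The term $\mu u$ may be regarded either as part of the operator or as part of the forcing. Two solutions satisfy
\begin{equation}\label{ben}
\|u_1(t)-u_2(t)\|\le e^{(a-\mu)t}\|u_1(0)-u_2(0)\|+\int_0^te^{(a-\mu)(t-\theta)}\|g_1-g_2\|\dd\theta .
\end{equation}
For constant $g$, the constant function $y$ is a solution if and only if $g\in Ay+\mu y$. It follows that $(P_{A,F})$ generates a local semiflow $\Phi$ on $X$.

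For $\lma>0$ with $\lma a<1$, define $R_\lma:X\to X$ by
$$
R_\lma(x):=(I+\lma A)^{-1}(x+\lma F(x)).
$$
Its fixed points are the equilibria of $(P_{A,F})$. If $R_\lma$ is admissible on $\ov V$ for all small $\lma$, we put
$$
\Deg(-A+F,V):=\ind(R_\lma,V).
$$
For linear $A$ this is the definition used in \cite{CK}. The resolvent identity gives
$$
\|R_\lma(x)-R_{\lma'}(x)\|\le(1-\lma'a)^{-1}|1-\lma'/\lma|\,\|x-R_\lma(x)\|,
$$
so by (D4) the degree does not depend on the small parameter $\lma$.

Now suppose that $F$ is Lipschitz on $X$ with constant $L$, and put
$$
b:=a+L,\qquad\nu:=L+\frac1\lma,\qquad\ell:=\frac{\nu}{\nu-b}=\frac{1+\lma L}{1-\lma a}.
$$
Then the semiflow is global, $\Phi_t$ has Lipschitz constant $e^{bt}$ and $R_\lma$ has Lipschitz constant $\ell$. We connect these two maps through the equation
\begin{equation}\label{track}
\dot u\in-Au+F(w)+\lma^{-1}(w-u),
\end{equation}
where $w$ is a given continuous function with values in $X$. For $x,v\in X$, let $\Theta_t(x,v):=u(t)$, where $u$ solves (\ref{track}) with $u(0)=x$ and $w(\theta)=\Phi_\theta(v)$. We write
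$$
s_t:=1-e^{-\nu t},\qquad\gamma_t:=e^{(b-\nu)t},\qquad\osc_t(z):=\max_{0\le\theta\le t}\|\Phi_\theta(z)-z\|.
$$

\begin{Lem}\label{est}
Let $F$ be Lipschitz and $t>0$. For all $x,x',v,v',z\in X$ one has $\Theta_t(z,z)=\Phi_t(z)$ and

\smallskip\noindent
{\em(i)} $\|\Theta_t(x,v)-\Theta_t(x',v')\|\le e^{bt}\big[(1-s_t)\|x-x'\|+s_t\|v-v'\|\big]$;

\smallskip\noindent
{\em(ii)} $\|R_\lma(v)-\Phi_t(z)\|\le e^{bt}\big[(1-s_t)\|R_\lma(v)-z\|+s_t(\|v-z\|+\osc_t(v))\big]$;

\smallskip\noindent
{\em(iii)} $\|\Theta_t(x,v)-R_\lma(z)\|\le\gamma_t\|x-R_\lma(z)\|+(1-\gamma_t)\,\ell\,\big(e^{bt}\|v-z\|+\osc_t(z)\big)$.
\end{Lem}
{\bf Proof.} By (\ref{ben}) with $\mu=1/\lma$, solutions $u_1,u_2$ of (\ref{track}) corresponding to $w_1,w_2$ satisfy
$$
\|u_1(t)-u_2(t)\|\le\gamma_t\|u_1(0)-u_2(0)\|+\nu\int_0^te^{(b-\nu)(t-\theta)}\|w_1-w_2\|\dd\theta .
$$
For any $z\in X$, the pair $u(\theta)=w(\theta)=\Phi_\theta(z)$ solves (\ref{track}), and so does the constant pair $u=R_\lma(z)$, $w=z$. The three assertions follow on inserting, respectively, the bounds
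\begin{gather*}
\|\Phi_\theta(v)-\Phi_\theta(v')\|\le e^{b\theta}\|v-v'\|,\qquad
\|v-\Phi_\theta(z)\|\le e^{b\theta}(\|v-z\|+\osc_t(v)),\\
\|\Phi_\theta(v)-z\|\le e^{bt}\|v-z\|+\osc_t(z),
\end{gather*}
which hold for $0\le\theta\le t$. \qed

The next estimate is proved in \cite[Sect.~4]{CK} for separable spaces. We need it for arbitrary $E$.

\begin{Lem}\label{classical}
Let $A$ be linear, let $F$ be locally Lipschitz with sublinear growth, and let {\em(\ref{old})} hold with some $k,\omega\ge0$. Then $\Phi_t$ is an $e^{(k-\omega)t}$-set contraction.
\end{Lem}
{\bf Proof.} Let $\Omega$ be bounded, $kh<1$ and $O:=\bigcup_{\theta\le h}\Phi_\theta(\Omega)$. For times up to $h$, the integral term of the Duhamel formula lies in $[0,h]\cdot\cconv\bigcup_{\theta\le h}S_A(\theta)F(O)$. By strong continuity of $S_A$, the measure of this set is at most $hk\beta(O)$. Thus $\beta(O)\le\beta(\Omega)/(1-kh)$ and
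$$
\beta(\Phi_h(\Omega))\le\Big(e^{-\omega h}+\frac{kh}{1-kh}\Big)\beta(\Omega).
$$
Apply this $n$ times with $h=t/n$ and let $n\to\infty$. \qed

\section{Krasnosel'skii type degree formula}

Let $V\subset X$ be open and bounded and let $T>0$. Our main results are the following two theorems.

\begin{Th}\label{thA}
Assume {\em(A)} and let $F$ be Lipschitz. Suppose that $\Phi_T$, as well as $\Phi_t$ and $R_\lma$ for all small $t,\lma>0$, are $1$-set contractions on $\ov V$. If $\inf_{\partial V}\|x-\Phi_T(x)\|>0$, then $\Deg(-A+F,V)$ is defined and
$$
\ind(\Phi_T,V)=\Deg(-A+F,V).
$$
\end{Th}

\begin{Th}\label{thB}
Assume {\em(A)} and {\em(F)}. Suppose that the solutions starting in $\ov V$ exist on $[0,T]$ and that $R_\lma$ is condensing on $\ov V$ for all small $\lma>0$.

\smallskip\noindent{\em(i)} Let $\Phi_T$ be condensing on $\ov V$ and let $\Phi_t$ be a $1$-set contraction on $\ov V$ for all small $t>0$. If $\Phi_T$ has no fixed points on $\partial V$, then {\em(\ref{K})} holds.

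\smallskip\noindent{\em(ii)} Let $\Phi_t$ be condensing on $\ov V$ for all small $t>0$ and let $F$ be bounded on $\bigcup_{t\le T}\Phi_t(\ov V)$. If there are no equilibria on $\partial V$, then for all small $t>0$ the map $\Phi_t$ has no fixed points on $\partial V$ and $\ind(\Phi_t,V)=\Deg(-A+F,V)$.
\end{Th}

\begin{Rem}{\em
Under the assumptions of \cite[Th.~5.1]{CK}, the map $R_\lma$ is a set contraction with constant $(1+\lma k)/(1+\lma\omega)<1$. In view of Lemma \ref{classical}, Theorem \ref{thB} contains that result and removes from it both separability and the restriction to small times. For Lipschitz $F$, Theorem \ref{thA} also covers (\ref{old}) with $k=\omega$, including the undamped case $k=\omega=0$.}
\end{Rem}

Fixed points on the boundary will be excluded by the next lemma. Estimating the largest displacement along an orbit in terms of itself is a device known from the theory of nonexpansive semigroups (compare \cite{Suz}).

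\begin{Lem}\label{max}
Let $m\ge1$ be an integer and let $q\ge1$, $s\in[0,1]$, $r\ge0$ and $\kappa\in(0,1]$ satisfy $(1-s)^m\ge\kappa$ and $q^{2m}(1-\kappa/3)\le1-\kappa/6$. If nonnegative numbers $d_n$, $n\ge0$, satisfy
\begin{equation}\label{rec}
d_0\le\tfrac23(d_m+r),\qquad d_{n+1}\le q\big[(1-s)d_n+s(q^md_{|n-m|}+r)\big],
\end{equation}
then $d_n\le q^nr(6/\kappa+n/m)$ for all $n\geq 0$.
\end{Lem}
{\bf Proof.} Put $D:=\max_{n\le m}d_n$ and $c_n:=q^{-n}d_n$. Then $c_0\le\frac23q^m(D+r)$, and $c_{n+1}\le(1-s)c_n+sq^m(D+r)$ for $n<m$. By induction,
$$
c_n\le q^m(D+r)\big(1-\tfrac13(1-s)^n\big)\quad\text{for }n\le m .
$$
Hence $D\le(1-\kappa/6)(D+r)$, which gives $D\le6r/\kappa$. For $n\ge m$ we have $c_{n+1}\le(1-s)c_n+s(c_{n-m}+r)$. A second induction yields $c_n\le D+rn/m$ for all $n$. \qed

\noindent{\bf Proof of Theorem \ref{thA}.} Take $\delta,M>0$ such that $\|x-\Phi_T(x)\|\ge\delta$ on $\partial V$ and $\|\Phi_t(x)-x_0\|\le M$ for $x\in\ov V$ and $t\le T$.

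Let $x\in\partial V$ and $y:=R_\lma(x)$. Then $y$ is a constant solution of $\dot u\in-Au+F(u)+g$ with $\|g\|\le\nu\|x-y\|$. Hence $\|y-\Phi_T(y)\|\le\nu Te^{bT}\|x-y\|$ and
$$
\delta\le(1+e^{bT}+\nu Te^{bT})\|x-R_\lma(x)\|.
$$
So $R_\lma$ is admissible for small $\lma$, and the degree is defined. Similarly $\delta\le pe^{bT}\|x-\Phi_{T/p}(x)\|$, so $\Phi_{T/p}$ is admissible for all large integers $p$.

We now fix the constants. Choose $\eps>0$ with $2\eps MTe^{bT}\le\delta/3$, then $N\ge1$ with $N\eps>2b$, and put $\kappa:=e^{-4N}$. For $\lma>0$ let
$$
\tau:=N\lma,\qquad r:=2\eps\tau M .
$$
Fix $\lma$ so small that $\ind(R_\lma,V)=\Deg(-A+F,V)$, that the maps $\Phi_t$ with $t\le2\tau$ are $1$-set contractions on $\ov V$, and that
\begin{gather*}
2\tau\le T,\qquad\eps\tau<1,\qquad\lma L\le1,\qquad\lma a\le\tfrac12,\qquad\ell\le\tfrac43,\\
e^{4b\tau}(1-\kappa/3)\le1-\kappa/6,\qquad6re^{bT}/\kappa\le\delta/3 .
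\end{gather*}
Since $\ell\le1+2\lma b<1+\eps\tau$, we have $k:=\ell(1-\eps\tau)<1$. For $\sigma\in[\tau,2\tau]$ define $G_\sigma:\ov V\to X$ by
$$
G_\sigma(x):=(1-\eps\tau)\Phi_\sigma(x)+\eps\tau x_0 .
$$
Then $\|G_\sigma(x)-\Phi_\sigma(x)\|\le r/2$, and $R_\lma G_\sigma$ is a $k$-set contraction.

Two observations will be used repeatedly. Let $\sigma=mh\in[\tau,2\tau]$ with an integer $m$, and let $q:=e^{bh}$. First, for $x\in\ov V$ and $n\geq 0$,
\begin{equation}\label{shift}
\|G_\sigma(x)-\Phi_{nh}(x)\|\le q^m\|x-\Phi_{|n-m|h}(x)\|+r/2 .
\end{equation}
Second, if $0\le s\le s_h$, then $(1-s)^m\ge e^{-\nu\sigma}\ge\kappa$. Lemma \ref{max} therefore shows that, for such $s$,
\begin{equation}\label{conc}
\text{(\ref{rec}) implies}\quad d_n\le e^{bT}\Big(\frac{6r}\kappa+\frac{rT}\tau\Big)\le\frac{2\delta}3\quad\text{whenever }nh\le T .
\end{equation}

\noindent{\bf Step 1.} We claim that, for $\sigma\in[\tau,2\tau]$ and $\rho\in(0,1]$, the map $(1-\rho)R_\lma+\rho R_\lma G_\sigma$ has no fixed points on $\partial V$.

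Suppose that $x=(1-\rho)y+\rho y'\in\partial V$, where $y=R_\lma(x)$, $y'=R_\lma(v)$ and $v=G_\sigma(x)$. Let $h=\sigma/m$, with $m$ so large that $\rho^{-1}\osc_h(x)+\osc_h(v)\le r/2$. Put $z_n:=\Phi_{nh}(x)$ and
$$
d_n:=(1-\rho)\|y-z_n\|+\rho\|y'-z_n\|\ \ge\ \|x-z_n\|.
$$
Applying Lemma \ref{est}(ii) to both terms, we get
$$
d_{n+1}\le q\Big[(1-s_h)d_n+s_h\big((1-\rho)\|x-z_n\|+\rho\|v-z_n\|+\rho r/2\big)\Big].
$$
By (\ref{shift}), this gives the second inequality in (\ref{rec}) with $s=\rho s_h$. The first one holds too, because
$$
d_0=2\rho(1-\rho)\|y-y'\|\le\tfrac12\ell\|x-v\|\le\tfrac23(d_m+r).
$$
By (\ref{conc}), $\|x-\Phi_{nh}(x)\|\le2\delta/3$ for $nh\le T$. Letting $m\to\infty$ we obtain $\|x-\Phi_T(x)\|\le2\delta/3$, a contradiction. The claim and (D4) give
\begin{equation}\label{s1}
\ind(R_\lma G_\sigma,V)=\Deg(-A+F,V)\quad\text{for }\sigma\in[\tau,2\tau].
\end{equation}

\noindent{\bf Step 2.} For a large integer $p$, put $t:=T/p$, $m:=\lceil\tau/t\rceil$ and $\sigma:=mt$, so that $\tau\le\sigma<\tau+t\le2\tau$. Define $H_t:\ov V\to X$ by
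$$
H_t(x):=\Theta_t(x,G_\sigma(x)).
$$
By Lemma \ref{est}(i), $H_t$ is a set contraction with constant
$$
e^{bt}(1-s_t\eps\tau)=1+(b-\nu\eps\tau)t+O(t^2).
$$
Since $\nu\eps\tau\ge N\eps>b$, it is a strict set contraction for large $p$.

Suppose that $x=(1-\rho)\Phi_t(x)+\rho H_t(x)$ for some $x\in\partial V$ and $\rho\in[0,1]$. Put $d_n:=\|x-\Phi_{nt}(x)\|$ and $q:=e^{bt}$. Then $d_0=0$, and Lemma \ref{est}(i) with $x'=v'=\Phi_{nt}(x)$ gives
$$
d_{n+1}\le(1-\rho)qd_n+\rho q\big[(1-s_t)d_n+s_t\|G_\sigma(x)-\Phi_{nt}(x)\|\big].
$$
By (\ref{shift}), the inequalities (\ref{rec}) hold with $h=t$ and $s=\rho s_t$. Then (\ref{conc}) gives $d_p\le2\delta/3$, a contradiction. Hence, by (D4),
\begin{equation}\label{s2}
\ind(\Phi_{t},V)=\ind(H_t,V).
\end{equation}

\noindent{\bf Step 3.} We claim that, for large $p$, the linear homotopy from $H_t$ to $R_\lma G_\sigma$ has no fixed points on $\partial V$. Otherwise there are $t_j\to0^+$, $\sigma_j\in[\tau,\tau+t_j)$, $\rho_j\in[0,1]$ and $x_j\in\partial V$ such that
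$$
x_j=(1-\rho_j)\Theta_{t_j}(x_j,v_j)+\rho_jR_\lma(v_j),\qquad v_j:=G_{\sigma_j}(x_j).
$$
Fix $z\in X$ and put $Z_j:=\ell\,(e^{bt_j}\|v_j-z\|+\osc_{t_j}(z))$ and $\alpha_j:=(1-\rho_j)\gamma_{t_j}<1$. Lemma \ref{est}(iii) and the Lipschitz bound for $R_\lma$ give
$\|x_j-R_\lma(z)\|\le\alpha_j\|x_j-R_\lma(z)\|+(1-\alpha_j)Z_j$. Therefore
\begin{equation}\label{key}
\|x_j-R_\lma(z)\|\le\ell\,\big(e^{bt_j}\|v_j-z\|+\osc_{t_j}(z)\big)\quad\text{for every }z\in X .
\end{equation}
Let $\Omega:=\{x_j\}_{j\ge1}$ and $c>\beta(\Omega)$. Cover $\Phi_\tau(\Omega)$ by finitely many balls of radius $c$ with centres $y_i\in X$, and put $z_i:=(1-\eps\tau)y_i+\eps\tau x_0$. If $\|\Phi_\tau(x_j)-y_i\|\le c$, then
$$
\|v_j-z_i\|\le(1-\eps\tau)\big(e^{bt_j}c+\osc_{t_j}(y_i)\big).
$$
Together with (\ref{key}), this shows that $\limsup_j\min_i\|x_j-R_\lma(z_i)\|\le kc$. Thus $\beta(\Omega)\le k\beta(\Omega)$, and $\Omega$ is relatively compact. Along a subsequence, $x_j\to x\in\partial V$ and $v_j\to G_\tau(x)$. Now (\ref{key}) with $z=G_\tau(x)$ gives $x=R_\lma G_\tau(x)$, contrary to Step 1.

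Combining the claim with (\ref{s1}) and (\ref{s2}), we obtain
\begin{equation}\label{s3}
\ind(\Phi_{T/p},V)=\Deg(-A+F,V)\quad\text{for all large integers }p .
\end{equation}

\noindent{\bf Step 4.} Let $p$ be a large prime and $f:=\Phi_{T/p}$. The function $\varphi(x):=\|x-\Phi_T(x)\|$ is Lipschitz on $X$, and $\varphi(\Phi_t(x))\le e^{bT}\varphi(x)$ for $t\le T$. Put
$$
\delta':=\tfrac12\delta e^{-bT},\qquad W:=\{x\in V\mid\varphi(x)<\delta'\}.
$$
Along a trajectory starting in $\ov W$ we have $\varphi\le\delta/2$ up to time $T$. During that time all such trajectories stay in $V$, at a uniformly positive distance from $\partial V$.

Let $f_\eta:=(1-\eta)f+\eta x_0$. As $\eta\to0^+$, each iterate $f_\eta^j$ tends to $f^j$ uniformly on $\ov V$. So for small $\eta$ we have $f_\eta^j(\ov W)\subset V$ for $0\le j\le p$, and $\|f^p_\eta-\Phi_T\|\le\delta'/2$ on $\ov V$. In particular, every fixed point of $f^p_\eta$ in $\ov V$ lies in $W$, and $f_\eta$ maps the set of these points into itself. By (D2), (D4) and (D5),
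$$
\ind(\Phi_T,V)=\ind(\Phi_T,W)=\ind(f_\eta^p,W)\equiv\ind(f_\eta,W)=\ind(f,V)\pmod p .
$$
By (\ref{s3}), the difference of the two sides of (\ref{K}) is divisible by every large prime. Hence it is zero. \qed

\noindent{\bf Proof of Theorem \ref{thB}.} (i) The set $K$ of fixed points of $\Phi_T$ in $\ov V$ is compact and contains all the equilibria in $\ov V$. The orbit of a point of $K$ consists of fixed points of $\Phi_T$, so it cannot reach $\partial V$. Thus $K$ is an invariant subset of $V$. If $K=\emptyset$, both sides of (\ref{K}) vanish.

Otherwise, $F$ is bounded and Lipschitz on a uniform neighbourhood of $K$. Multiplying $F$ by a Lipschitz cut-off function of $\dist(\cdot,K)$, we get a Lipschitz map on $X$ that equals $F$ near $K$. If $W\subset V$ is a small open neighbourhood of $K$, this modification changes neither $R_\lma$ nor $\Phi_t$, $t\le T$, on $\ov W$. Theorem \ref{thA} gives (\ref{K}) for $W$, and (D2) gives it for $V$.

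(ii) Suppose that $x_j=\Phi_{t_j}(x_j)\in\partial V$ with $t_j\to0^+$. Fix $\tau\in(0,T)$ such that $\Phi_\tau$ is condensing. By periodicity, $x_j=\Phi_{h_j}(\Phi_\tau(x_j))$ with $0\le h_j<t_j$. For $y\in X$ we compare, by (\ref{ben}), with the solution of $\dot u\in-Au$ starting at $y$. Since $F$ is bounded along the trajectories,
$$
\|x_j-y\|\le\|\Phi_\tau(x_j)-y\|+o(1)\quad\text{as }j\to\infty .
$$
Hence $\beta(\{x_j\})\le\beta(\Phi_\tau(\{x_j\}))$, so a subsequence converges to some $x\in\partial V$. For $t\le T$, passing to the limit in $x_j=\Phi_{\lfloor t/t_j\rfloor t_j}(x_j)$ gives $x=\Phi_t(x)$. Thus $x$ is an equilibrium, a contradiction. It remains to apply (i) with a small $t$ in place of $T$. \qed

For Lipschitz $F$, the operator $A-F$ satisfies (A) with $b$ in place of $a$ and generates $\Phi$. So the degree may also be defined by means of the pair $(A-F,0)$, that is, by the resolvents $J_\lma:=(I+\lma(A-F))^{-1}$. We have
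$$
\|R_\lma(x)-J_\lma(x)\|\le\lma L(1-\lma a)^{-1}\|x-J_\lma(x)\|,
$$
so by (D4) the two definitions agree whenever both apply. The next result shows that, for this pair, the hypothesis on the resolvents in Theorem \ref{thA} can often be omitted.

\begin{Prop}\label{auto}
Let $F$ be Lipschitz and let every $\Phi_t$ be a $1$-set contraction on $X$. If $-A$ generates a $C_0$ semigroup of linear operators, or if $E$ is uniformly smooth, then $J_\lma$ is a $1$-set contraction on $X$ whenever $\lma b<1$.
\end{Prop}
{\bf Proof.} Let $\Omega\subset X$ be bounded. For $y\in\Omega$, the point $x=J_\lma(y)$ is a constant solution of $\dot u\in-Au+F(u)+(y-x)/\lma$, and $x$ ranges over a bounded set.

In the linear case, $\Phi_\theta(x)-x$ and $S_A(\theta)x-x$ are $O(\theta)$, uniformly in $y$. Subtracting the Duhamel formulas for $x$ and $\Phi_t(x)$, we find
$$
\Big(1+\frac t\lma\Big)x=\Phi_t(x)+\frac1\lma\int_0^tS_A(\theta)y\dd\theta+O(t^2).
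$$
Hence $(1+t/\lma)\beta(J_\lma(\Omega))\le\beta(J_\lma(\Omega))+(t/\lma)e^{at}\beta(\Omega)+O(t^2)$. The assertion follows as $t\to0^+$.

In the uniformly smooth case we adapt the nearest point argument used for invariant convex sets in Hilbert spaces \cite[Ch.~IV]{Bre}. Let $\mathcal Z$ be the family of bounded convex sets $Z$ with $\Omega\subset Z\subset X$ and $\beta(Z)=\beta(\Omega)$. It suffices to show that
$$
d:=\inf_{Z\in\mathcal Z}\ \sup_{y\in\Omega}\dist(J_\lma(y),Z)
$$
is zero. Suppose that $d>0$. For small $t>0$ choose $Z\in\mathcal Z$ for which the supremum is less than $d+t^2$, and let $Z':=\cconv\bigcup_{\theta\le t}\Phi_\theta(Z)$. For bounded $Y$ one has $\beta(\bigcup_{\theta\le h}\Phi_\theta(Y))\le e^{bh}\beta(Y)$. Dividing $[0,t]$ into arbitrarily short intervals, we see that $Z'\in\mathcal Z$. So there are $y\in\Omega$, $x=J_\lma(y)$ and $z\in Z$ with
$$
\dist(x,Z')>d-t^2,\qquad\|x-z\|<d+t^2 .
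$$
Let $u(\theta):=\Phi_\theta(z)$ for $\theta\le t$. Then $\|u(\theta)-x\|=d+O(t)$. Let $j_\theta$ be the norming functional of $u(\theta)-x$. Since $u(\theta)+\sqrt t\,(y-u(\theta))\in Z'$, uniform smoothness gives
$$
d-t^2<\|u(\theta)-x\|+\sqrt t\,j_\theta(y-u(\theta))+o(\sqrt t).
$$
Thus $j_\theta(y-u(\theta))\ge-o(1)$ and $j_\theta(x-y)\le-d+o(1)$, uniformly in $\theta$, as $t\to0^+$. The integral inequality defining solutions now yields
$$
d-t^2<\|u(t)-x\|\le\|z-x\|+\int_0^t\Big(b\|u(\theta)-x\|+\frac1\lma j_\theta(x-y)\Big)\dd\theta .
$$
The right-hand side is at most $d+t(b-1/\lma)d+o(t)$. This is impossible for small $t$. \qed

\section{Degree formula for a single translation operator}

In this section $X=E$ and $-A$ generates an arbitrary $C_0$ semigroup. We do not assume (A) for the given norm of $E$.

\begin{Th}\label{thC}
Let $F:E\to E$ be of class $C^1$, let $V\subset E$ be open and bounded, and suppose that the solutions starting in $\ov V$ exist on $[0,T]$. Assume that $\Phi_T$ is a strict set contraction on $\ov V$ without fixed points on $\partial V$, and that $R_\lma$ is condensing on $\ov V$ for all small $\lma>0$. Then
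$$
\deg(I-\Phi_T,V)=\Deg(-A+F,V).
$$
\end{Th}
{\bf Proof.} We shall add damping to the equation in finitely many small portions, until Theorem \ref{thB} applies.

As before, the fixed points of $\Phi_T$ in $\ov V$ form a compact invariant set $K\subset V$, which we may suppose nonempty. By (D2) it suffices to prove the formula for a small neighbourhood $W$ of $K$. After a cut-off away from $K$, we may assume that $F$ is Lipschitz on $E$ and of class $C^1$ near $K$. Let $|\cdot|$ be an equivalent norm with $|S_A(t)|\le e^{at}$, $a\geq0$. Let $L$ be a Lipschitz constant of $F$ for both norms, and fix $\mu_0>a+L$. Unless stated otherwise, $\beta$ refers to the original norm.

\medskip\noindent{\bf Step 1.} For $z\in K$, let $U_z(t,s)$, $0\le s\le t\le T$, be the evolution system of $\dot y=-Ay+F'(\Phi_t(z))y$. These systems are strongly continuous and have a common bound $M\ge1$. Let $k<1$ be a set contraction constant of $\Phi_T$. Then $U_z(T,0)=\Phi_T'(z)$ is a $k$-set contraction, being the limit, uniformly on bounded sets, of the maps $y\mapsto h^{-1}(\Phi_T(z+hy)-z)$ as $h\to0^+$.

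Choose $\eta>0$ with $4TM\eta\le1$ and $k':=k+4TM^2\eta<1$. Choose $\delta>0$ such that the closed $2\delta$-neighbourhood of $K$ lies in $V$ and is not affected by the cut-off, and such that $\|F'(y)-F'(z)\|\le\eta$ for $z\in K$ and $\|y-z\|\le2\delta$.

Given $r\in(0,\delta]$, cover $K$ by finitely many balls $B(z_i,r)$ with $z_i\in K$, and let $W$ be their union. Call a function $u:[0,T]\to E$ \emph{close} if, for some $i$, one has $\|u(t)-\Phi_t(z_i)\|\le\delta$ for all $t$. By the Gronwall inequality we can fix $r$ so small that a solution of $\dot u=-Au+F(u)+h(t)$ is close whenever
\begin{equation}\label{close}
u(0)\in\ov W\quad\text{and}\quad\|h(t)\|\le\mu_0\big(\dist(u(t),K)+r\big)+r\ \text{ on }[0,T].
\end{equation}

Consider any family of close solutions of equations
$$
\dot u=-Au+F(u)-\mu u+h(t),
$$
where $\mu\in[0,\mu_0]$ and the continuous functions $h$ take values in a common bounded set $Y$. Let $\beta_0$, $\beta_T$ and $\beta_*$ be the measures of the sets of their initial values, final values and all values, respectively. We claim that
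\begin{equation}\label{mnc}
\beta_*\le2M\beta_0+2TM\beta(Y),\qquad\beta_T\le k'\beta_0+2TM\beta(Y).
\end{equation}
We may assume that all the solutions correspond to the same point $z=z_i$. With $N(s,y):=F(y)-F'(\Phi_s(z))y$, we have
$$
u(t)=e^{-\mu t}U_z(t,0)u(0)+\int_0^te^{-\mu(t-s)}U_z(t,s)\big[N(s,u(s))+h(s)\big]\dd s .
$$
The map $N(s,\cdot)$ is $\eta$-Lipschitz on $B(\Phi_s(z),2\delta)$ and depends continuously on $s$, uniformly on bounded sets. Divide $[0,T]$ into short intervals, and divide the set of all values into finitely many pieces of diameter at most slightly more than $2\beta_*$. This shows that the vectors $N(s,u(s))$ form a set of measure at most $2\eta\beta_*$. Arguing as in Lemma \ref{classical}, we get
$$
\beta_*\le M\beta_0+TM(2\eta\beta_*+\beta(Y)),\qquad\beta_T\le k\beta_0+TM(2\eta\beta_*+\beta(Y)),
$$
and (\ref{mnc}) follows. If all the solutions satisfy $u(0)=u(T)$, then $\beta_0=\beta_T$, and so
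\begin{equation}\label{per}
\beta_*\le\Lambda\beta(Y),\qquad\Lambda:=2TM\Big(1+\frac{2M}{1-k'}\Big).
\end{equation}

\noindent{\bf Step 2.} Choose an integer $n$ such that $\eps:=\mu_0/n\le1/(2\Lambda)$. We construct locally Lipschitz maps $P_1,\dots,P_n:E\to E$ with relatively compact ranges and with $\|P_j(y)-y\|\le\dist(y,K)+r$. They determine maps $g_\mu$, $0\le\mu\le\mu_0$, by
$$
g_0:=0,\qquad g_{j\eps+\theta}:=g_{j\eps}+\theta(P_{j+1}-I)\quad\text{for }0\le\theta\le\eps .
$$
At the same time we find numbers $c_j\in(0,r]$ with the following property.

\medskip\noindent$(\mathrm I_j)$ If $\mu\le j\eps$ and $\xi$ is continuous with $\|\xi(t)\|\le c_j$, then the equation
$$
\dot u=-Au+F(u)+g_\mu(u)+\xi(t)
$$
has no solution with $u(0)=u(T)\in\partial W$.

\medskip
A suitable $c_0$ exists because $F$ is Lipschitz and $\inf_{\partial W}\|x-\Phi_T(x)\|>0$. Suppose that $P_1,\dots,P_j$ and $c_j$ have been found, where $j<n$. For a bounded set $D$ and $c>0$, let $\mathcal O(D,c)$ be the set of all values of close solutions of
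$$
\dot u=-Au+F(u)+g_{j\eps}(u)+\theta(w(t)-u)+\xi(t),\qquad u(0)=u(T),
$$
where $\theta\in[0,\eps]$, the functions $w$ and $\xi$ are continuous, $w(t)\in D$ and $\|\xi(t)\|\le c$. The map $g_{j\eps}+j\eps I$ has relatively compact range, so (\ref{per}) gives
$$
\beta(\mathcal O(D,c))\le\tfrac12\beta(D)+\Lambda c .
$$
Let $D_0$ be a closed ball containing the closed $\delta$-neighbourhood of $K$, and put $D_{l+1}:=\cconv(K\cup\mathcal O(D_l,2^{-l}))$. These sets decrease and $\beta(D_l)\to0$. Hence $D:=\bigcap_lD_l$ is a compact convex set containing $K$, and $\sup_{y\in D_l}\dist(y,D)\to0$.

Choose $l$ such that $\dist(y,D)\le c_j/(4\eps)$ on $D_{l+1}$. A locally Lipschitz partition of unity provides a locally Lipschitz map $P_{j+1}:E\to D$ with
$$
\|P_{j+1}(y)-y\|\le\dist(y,D)+\min\{r,c_j/(4\eps)\}.
$$
Put $c_{j+1}:=\min\{c_j/2,2^{-l}\}$. Suppose that a solution $u$ violates $(\mathrm I_{j+1})$. By $(\mathrm I_j)$, its parameter is $\mu=j\eps+\theta$ with $\theta\in(0,\eps]$. By (\ref{close}) it is close, so its values lie in $\mathcal O(D,2^{-l})\subset D_{l+1}$. Consequently $\|\theta(P_{j+1}(u)-u)+\xi\|\le c_j$, which contradicts $(\mathrm I_j)$. This completes the construction.

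\medskip\noindent{\bf Step 3.} Let $\Psi^\mu_t$ be the translation operator of $\dot u=-Au+F(u)+g_\mu(u)$. The maps $g_\mu+\mu I$ take values in a common compact set. By (\ref{close}), (\ref{mnc}) and $(\mathrm I_n)$, the homotopy $\Psi^\mu_T$, $0\le\mu\le\mu_0$, is condensing on $\ov W$ and has no fixed points on $\partial W$. Hence
$$
\ind(\Phi_T,W)=\ind(\Psi_T^{\mu_0},W).
$$
In the norm $|\cdot|$, all the maps $\Psi^{\mu_0}_t$, $t>0$, are strict set contractions. This is Lemma \ref{classical} for the operator $A+\mu_0I$, with $\omega=\mu_0-a>L$. For small $\lma$, the map
$$
\widetilde R_\lma:=(I+\lma A)^{-1}(I+\lma F+\lma g_{\mu_0})
$$
is a set contraction in the same norm, with constant $(1-\lma\mu_0+\lma L)/(1-\lma a)<1$. Theorem \ref{thB}(i) therefore gives
$$
\ind(\Psi^{\mu_0}_T,W)=\ind(\widetilde R_\lma,W).
$$

It remains to join $R_\lma$ to $\widetilde R_\lma$. For small $\lma$, the homotopy $H(x,\mu):=R_\lma(x+\lma g_\mu(x))$, $0\le\mu\le\mu_0$, is condensing on $\ov W$ in the original norm. Indeed, the points $x+\lma g_\mu(x)$ lie in the $2\delta$-neighbourhood of $K$, and for $x\in\Omega$ they form a set of measure at most $\beta(\Omega)$. In the norm $|\cdot|$, the map $H(\cdot,\mu_0)$ is a set contraction with constant $(1+\lma L)(1-\lma\mu_0)/(1-\lma a)<1$. We join it to $\widetilde R_\lma$ linearly.

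A fixed point $x\in\ov W$ of either homotopy satisfies, for some $\mu\in[0,\mu_0]$,
$$
0=-Ax+F(x)+g_\mu(x)+\xi,\qquad\|\xi\|\le L\lma\|g_\mu(x)\|\le2L\lma\mu_0r .
$$
For small $\lma$, property $(\mathrm I_n)$ shows that $x\notin\partial W$. Since the index does not depend on the norm, we conclude that $\ind(\widetilde R_\lma,W)=\ind(R_\lma,W)=\Deg(-A+F,W)$. \qed

\section{Periodic problem}

Formula (\ref{K}) for a prescribed period allows continuation from an autonomous equation without rescaling time. This gives an infinite dimensional counterpart of the theorem of \cite{CMZ}. Consider the problems
$$
\dot u\in-Au+H(t,u,\mu),\qquad u(0)=u(T), \leqno{(P_{T,\mu})}
$$
where $\mu\in[0,1]$ and $H(t,x,0)=F(x)$.

\begin{Th}\label{cont} {\em(Continuation Principle)}
Let $A$, $F$, $V$ and $T$ be as in Theorem \ref{thA}, \ref{thB}{\em(i)} or \ref{thC}, and let $\Deg(-A+F,V)\ne0$. Suppose that the time $T$ translation operators of the equations in $(P_{T,\mu})$ form a condensing homotopy on $\ov V$. If for $\mu<1$ no solution of $(P_{T,\mu})$ starts on $\partial V$, then $(P_{T,1})$ has a solution starting in $\ov V$.
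\end{Th}
{\bf Proof.} We may assume that no solution of $(P_{T,1})$ starts on $\partial V$. By (D3) and (\ref{K}), the translation operator for $\mu=1$ has index $\Deg(-A+F,V)\ne0$. Now apply (D1). \qed

We close with a class of equations in which $A$ is nonlinear and its semigroup need be neither compact nor exponentially contracting.

\begin{Ex}{\em
Let $A$ be any maximal monotone operator in a separable Hilbert space. Then (A) holds with $a=0$. Let $F:X\to E$ be Lipschitz and map weakly convergent sequences to norm convergent ones. Clearly $R_\lma$ is a $1$-set contraction. We check that so is every $\Phi_t$.

Let $u_n$ be solutions on $[0,t]$ with bounded initial values. For each $y\in D(A)$ there is a constant $C_y$ such that all the functions $\theta\mapsto\|u_n(\theta)-y\|-C_y\theta$ are nonincreasing. By Helly's theorem, along a subsequence $\|u_n(\theta)-y\|$ converges for all $\theta$ and all $y$ in a countable dense subset of $D(A)$. By polarization, $u_n(\theta)$ converges weakly for every $\theta$, so $F(u_n)$ converges in $L^1([0,t],E)$. Thus the forcing terms arising from a bounded set of initial values are relatively compact in $L^1([0,t],E)$.

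Let $k_t\le1$ be a Lipschitz constant, uniform in $g$, of the map $u(0)\mapsto u(t)$ for $\dot u\in-Au+g$. By the compactness just shown and (\ref{ben}), $\Phi_t$ is a $k_t$-set contraction. So Theorem \ref{thA} gives (\ref{K}) for all $V$ and $T$ with $\inf_{\partial V}\|x-\Phi_T(x)\|>0$.

A concrete case, in $E=L^2(\mathbb R/\mathbb Z)$, is the transport equation with localized absorption
$$
u_t+u_x+c(x)\psi(u)=f\Big(x,\int_0^1q(x,y)u(t,y)\dd y\Big)+\mu h(t,x).
$$
Here $c\ge0$ is continuous and not identically zero, $f$ and $\psi$ are Lipschitz, $s\mapsto\psi(s)-s$ is nondecreasing, $q$ is square integrable and $h\in L^1([0,T],E)$. We take $Au:=u_x+c\,\psi(u)$. If $c$ vanishes on an interval, then no $k_t<1$ is available for small $t$. However, integration along characteristics shows that one may take $k_T=\exp(-\int_0^1c)<1$ for every $T\ge1$. For such $T$ the argument above, with $\mu h$ added to the forcing, shows that the translation operators form a condensing homotopy. Hence the compactness assumptions of Theorem \ref{cont} hold, whatever the Lipschitz constants of $\psi$ and $f$ are.}
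\end{Ex}

\begin{thebibliography}{99}
\small
\bibitem{Akh} Akhmerov R.R., Kamenskii M.I., Potapov A.S., Rodkina A.E., Sadovskii B.N., {\em Measures of Noncompactness and Condensing Operators}, Birkh\"auser 1992.

\bibitem{Bar} Barbu V., {\em Nonlinear Differential Equations of Monotone Types in Banach Spaces}, Springer 2010.

\bibitem{BM} Bartsch T., Mawhin J., {\em The Leray--Schauder degree of $S^1$-equivariant operators associated to autonomous neutral equations in spaces of periodic functions}, J. Differential Equations 92 (1991), 90--99.

\bibitem{Bre} Brezis H., {\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland 1973.

\bibitem{CMZ} Capietto A., Mawhin J., Zanolin F., {\em Continuation theorems for periodic perturbations of autonomous systems}, Trans. Amer. Math. Soc. 329 (1992), 41--72.

\bibitem{C06} \'Cwiszewski A., {\em Topological degree methods for perturbations of operators generating compact $C_0$ semigroups}, J. Differential Equations 220 (2006), 434--477.

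\bibitem{C07} \'Cwiszewski A., {\em Degree theory for perturbations of $m$-accretive operators generating compact semigroups with constraints}, J. Evol. Equ. 7 (2007), 1--33.

\bibitem{C11a} \'Cwiszewski A., {\em Positive periodic solutions of parabolic evolution problems: a translation along trajectories approach}, Cent. Eur. J. Math. 9 (2011), 244--268.

\bibitem{C11b} \'Cwiszewski A., {\em Periodic oscillations for strongly damped hyperbolic beam equation}, Topol. Methods Nonlinear Anal. 37 (2011), 259--282.

\bibitem{Csurv} \'Cwiszewski A., {\em Periodic and stationary solutions of nonlinear evolution equations -- translation along trajectories method}, arXiv:1309.6295.

\bibitem{CK} \'Cwiszewski A., Kokocki P., {\em Krasnosel'skii type formula and translation along trajectories method for evolution equations}, Discrete Contin. Dyn. Syst. 22 (2008), 605--628; arXiv:1505.00152.

\bibitem{Kok} Kokocki P., {\em Krasnosel'skii type formula and translation along trajectories method on the scale of fractional spaces}, arXiv:1404.3431.

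\bibitem{Kras} Krasnosel'skii M.A., {\em The Operator of Translation along the Trajectories of Differential Equations}, Transl. Math. Monographs 19, AMS 1968.

\bibitem{MN} Mallet-Paret J., Nussbaum R.D., {\em Asymptotic fixed point theory and the beer barrel theorem}, J. Fixed Point Theory Appl. 4 (2008), 203--245.

\bibitem{Nus} Nussbaum R.D., {\em The fixed point index for local condensing maps}, Ann. Mat. Pura Appl. (4) 89 (1971), 217--258.

\bibitem{St} Steinlein H., {\em Ein Satz \"uber den Leray--Schauderschen Abbildungsgrad}, Math. Z. 126 (1972), 176--208.

\bibitem{Suz} Suzuki T., {\em Common fixed points of one-parameter nonexpansive semigroups}, Bull. London Math. Soc. 38 (2006), 1009--1018.

\bibitem{ZK} Zabreiko P.P., Krasnosel'skii M.A., {\em Iterations of operators and fixed points}, Soviet Math. Dokl. 12 (1971), 294--298.
\end{thebibliography}
\end{document}
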